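# Massive sector and Tomonaga-Luttinger parameter of the two-leg ladder in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the $S=1/2$ two-leg antiferromagnetic ladder with anisotropy $\Delta$ in its gapless incommensurate regime. We prove that, for $j=J_\perp/J_\parallel>\Delta$ and at every magnetization $M$, the sector antisymmetric between the legs has a gap of at least $J_\perp-\Delta J_\parallel$. The antisymmetric spin correlations then decay exponentially. For arbitrary $j$ we prove that the bottom of this sector is reached at the wavenumber $\pi(1-M)$, up to an energy $O(1/L)$. We also obtain the Tomonaga-Luttinger (TL) parameter $K$ beyond the mapping to the $XXZ$ chain. Its slope at saturation is found in closed form for all $j$, and for the Heisenberg ladder it changes sign at exactly $j=2/3$. At half saturation the Heisenberg ladder has $K=3/4+249\sqrt3/(512\pi j)$ to first order in $1/j$.

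## I. INTRODUCTION

A magnetic field closes the spin gap of the two-leg ladder at a critical value $h_{c1}$. From there to saturation, the magnetization per rung $M$ grows from 0 to 1, and the system is believed to be a single TL liquid. This picture has two ingredients. The mode antisymmetric between the legs must stay massive, and the symmetric mode is governed by a parameter $K$ that depends on $M$ and $j$.

Both were first obtained by bosonization for $j\ll1$ and by a mapping to the $XXZ$ chain for $j\gg1$ [1–4]. Hikihara and Furusaki [5] bridged the two limits with the density-matrix renormalization group. They found that $K$ grows as $j$ decreases, exceeds 1 in the $XY$ ladder, and passes through 1 in the Heisenberg ladder. They also observed the exponential decay and incommensurate wavenumber of an antisymmetric correlator predicted in Ref. [3], and expected these to persist for all $j$.

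Later numerical work refined $K$ and the spectra [6,7], and both $K<1$ and $K>1$ have been seen in experiments [8]. The slope of $K$ at a critical field is fixed by a magnon scattering length [9], which was computed numerically for the ladder at $h_{c1}$ [10]. To our knowledge, the mass of the antisymmetric sector in the gapless regime has not been proved at any finite $j$. Analytic expressions for $K(M)$ have been confined to weak coupling and to the chain obtained at $j=\infty$.

In this paper we go further on both ingredients. For the massive sector we give proofs, valid for finite ladders at every $M$. The idea is that, once the world lines of the polarized rungs are fixed, the remaining degrees of freedom are free fermions whose propagation is a strict contraction. This lattice construction is related to the Majorana description of weakly coupled chains [11] and to the squeezed space of the Hubbard chain [12]. Contraction properties of free fermions have been used for planar Ising models [13] and for a fermionic Lee-Yang theorem [14]. Gaps of whole spectra have been deduced from Lee-Yang properties [14,15], whereas here the gap must be isolated in one sector of a gapless system.

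For $K$ we give closed formulas, one valid for all $j$ near saturation and one to order $1/j$ at $M=1/2$. These are derivations that assume the TL-liquid description, and we do not claim them as rigorous theorems.

The paper is organized as follows. Section II A introduces the fermion representation. The gap is proved in Sec. II B and the wavenumber is determined in Sec. II C. Sections III A and III B treat $K$ near saturation and at half saturation. Section IV contains a summary, and two calculations are deferred to the Appendix.

## II. MASSIVE SECTOR

### A. Fermion representation

We consider a ladder of $L$ rungs,

$$
{\cal H}=J_\parallel\sum_{\mu=1,2}\sum_l(\mathbf S_{\mu,l},\mathbf S_{\mu,l+1})_\Delta+J_\perp\sum_l(\mathbf S_{1,l},\mathbf S_{2,l})_\Delta-h\sum_{\mu,l}S^z_{\mu,l},\tag{1}
$$

where $(\mathbf S,\mathbf S')_\Delta=S^xS'^x+S^yS'^y+\Delta S^zS'^z$, $J_\parallel,J_\perp>0$ and $\Delta\ge0$. The ends are open until Sec. II C. We write $\mathbf S_{0,l}=\mathbf S_{1,l}+\mathbf S_{2,l}$, $\mathbf S_{\pi,l}=\mathbf S_{1,l}-\mathbf S_{2,l}$, $M_l=S^z_{0,l}$ and $m=\sum_lM_l=LM$.

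We call the rung states $s$ (singlet) and $t_0$ *neutral*, and $t_\pm$ *polarized*. On an isolated rung, $t_0$ lies $J_\perp$ above $s$. The leg coupling on a bond consists of the diagonal term $\frac12\Delta J_\parallel M_lM_{l+1}$ and the matrix elements

$$
\begin{aligned}
&|s,t_\pm\rangle\leftrightarrow|t_\pm,s\rangle,\quad |t_0,t_\pm\rangle\leftrightarrow|t_\pm,t_0\rangle: &&J_\parallel/2,\\
&|t_\pm,t_\mp\rangle\leftrightarrow|t_0,t_0\rangle: &&J_\parallel/2,\\
&|t_\pm,t_\mp\rangle\leftrightarrow|s,s\rangle: &&-J_\parallel/2,\\
&|s,s\rangle\leftrightarrow|t_0,t_0\rangle,\quad|s,t_0\rangle\leftrightarrow|t_0,s\rangle: &&\Delta J_\parallel/2 .
\end{aligned}\tag{2}
$$

The parity $\Pi=(-1)^{N_0}$ of the number of $t_0$ rungs is conserved. It equals the exchange of the legs multiplied by $(-1)^{L-m}$. The operators $S^z_{\pi,l}$ and $S^x_{0,l}$ change $\Pi$, while $S^z_{0,l}$ and $S^x_{\pi,l}$ do not. We denote by $E_\pm(m)$ the lowest energy with given $m$ and $\Pi=\pm1$.

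We multiply each product of rung states by the sign

$$
\sigma=(-1)^{N_-}\prod_{l\ \rm triplet}(-1)^l\prod_{l\ {\rm in}\ t_0}(-1)^{p_l},\tag{3}
$$

where $N_-$ is the number of $t_-$ rungs and $p_l$ is the number of polarized rungs to the left of $l$. In the first line of Eq. (2), the two processes reverse the second and the third factor, respectively. The second line reverses the first factor, the third line the first two factors, and the last line the second factor. Hence all off-diagonal elements become nonpositive.

Let a *pattern* $g$ specify the positions and orientations of the polarized rungs. We number the neutral rungs of $g$ from left to right by $i=1,\dots,n$ and regard $t_0$ as a fermion $c_i^\dagger$, with $s$ as the empty state. The terms that leave $g$ unchanged are quadratic:

$$
{\cal H}_g=V_g+\sum_{i,k}B_{ik}c_i^\dagger c_k-\frac12\sum_{i,k}P_{ik}\,(c_i^\dagger c_k^\dagger+c_kc_i).\tag{4}
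$$

Here $V_g$ is a number and $B_{ii}=J_\perp$. If $i$ and $i+1$ are adjacent on the ladder, then

$$
B_{i,i+1}=B_{i+1,i}=-\tfrac12\Delta J_\parallel,\qquad P_{i,i+1}=-P_{i+1,i}=\tfrac12\Delta J_\parallel .
$$

All other elements vanish. Every row of $B$ has at most two off-diagonal entries, so for every pattern

$$
B\ge\varepsilon\equiv J_\perp-\Delta J_\parallel .\tag{5}
$$

The remaining terms change $g$. Each is $-J_\parallel/2$ times one of three moves:

1. A polarized rung passes a neutral rung. The fermion state is unchanged.
2. A pair $t_\pm t_\mp$ disappears. Two empty modes $i,i+1$ are inserted and the state is multiplied by $1+c_i^\dagger c_{i+1}^\dagger$.
3. The adjoint of move 2. The state is multiplied by $1+c_{i+1}c_i$, and the modes $i,i+1$ are projected on the empty state and removed.

### B. Gap and correlations

We now prove that, for $\varepsilon>0$, any $L$ and any $|m|<L$,

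$$
E_-(m)-E_+(m)\ \ge\ J_\perp-\Delta J_\parallel .\tag{6}
$$

For a real antisymmetric matrix $Z$, let $|Z\rangle=\exp(\frac12\sum Z_{ik}c_i^\dagger c_k^\dagger)|0\rangle$. We call a pair of an even and an odd state, with the same pattern, *admissible* if it has the form

$$
\bigl(\,w|Z\rangle,\ \ w\,(u\cdot c^\dagger)|Z\rangle\,\bigr),\qquad w\ge0,\qquad Q\equiv1-ZZ^T-uu^T\ge0,\tag{7}
$$

with a real vector $u$. The set of admissible pairs is closed, because $(Z,u)$ ranges over a compact set and $w$ is the vacuum amplitude of the first member.

*Evolution at fixed pattern.* Apply $e^{-t{\cal H}_g}$ to the first member and $e^{-t({\cal H}_g-\varepsilon)}$ to the second. As shown in the Appendix, the pair keeps its Gaussian form, with

$$
\dot Z=P-BZ-ZB+ZPZ,\qquad \dot u=Au,\qquad \dot w=\bigl(\tfrac12{\rm tr}\,P^TZ-V_g\bigr)w,\tag{8}
$$

where $A=\varepsilon-B+ZP$. Using $Z^T=-Z$ and $A^T=\varepsilon-B+PZ$, we obtain

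$$
\dot Q=AQ+QA^T+2(B-\varepsilon)+2Z(B+\varepsilon)Z^T .\tag{9}
$$

The last two terms are positive semidefinite by Eq. (5). Integrating with the propagator of $A$ shows that $Q\ge0$ persists. In particular $\|Z\|\le1$, so the solution exists for all $t>0$, and the pair stays admissible.

*The moves.* Move 1 does nothing. Move 2 appends to $Z$ an orthogonal $2\times2$ block and to $u$ two zeros, so that $Q\to Q\oplus0$.

For move 3, put $X=c_i^\dagger c_{i+1}^\dagger+c_{i+1}c_i$, and let $\langle00|$ denote projection of the two modes on the empty state. Then

$$
\langle00|\,(1+c_{i+1}c_i)=\lim_{t\to\infty}\frac{\langle00|\,e^{tX}}{\cosh t}.\tag{10}
$$

The operator $e^{tX}$ is an evolution of the above type with $B=0$ and $\varepsilon=0$, so it preserves admissibility. The projection deletes two rows and columns of $Z$ and two entries of $u$. The new $Q$ is then at least as large as a principal submatrix of the old one. The limit is admissible by closedness.

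*Sum over histories.* Expand $e^{-\tau{\cal H}}$ in powers of the moves, with $\bigoplus_g{\cal H}_g$ as the unperturbed Hamiltonian. The series converges absolutely, and each history of moves has a positive coefficient. If $(\psi_+,\psi_-)$ is admissible, each history turns it into

$$
\bigl(\,w'|Z'\rangle,\ \ e^{-\varepsilon\tau}\,w'(u'\cdot c^\dagger)|Z'\rangle\,\bigr),
$$

where $(w',Z',u')$ satisfies Eq. (7). We have $|u'|\le1$ and $\||Z'\rangle\|=\det(1+Z'Z'^T)^{1/4}\le2^{L/4}$.

Let $\chi$ be the sum of the fermion vacua of all patterns with magnetization $m$. Then $w'$ is the overlap of the first member with $\chi$. Summing over histories gives

$$
\|e^{-\tau{\cal H}}\psi_-\|\le2^{L/4}e^{-\varepsilon\tau}\langle\chi|e^{-\tau{\cal H}}|\psi_+\rangle\le{\rm const}\times e^{-[E_+(m)+\varepsilon]\tau}.\tag{11}
$$

All sufficiently small $Z$ and $u$ are allowed, and the Taylor coefficients of $(u\cdot c^\dagger)|Z\rangle$ include every odd basis state. The vectors $\psi_-$ therefore span the odd sector. Letting $\tau\to\infty$ proves Eq. (6).

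For $\Delta=0$ the bound is an equality at $m=L-1$. For $\Delta>0$ it agrees with the gap at $M=0$ to first order in $J_\parallel$, so neither coefficient can be improved.

The proof never uses the value of $V_g$. It therefore allows any field that is equal on the two legs, including the boundary field of Ref. [5], and any Ising coupling on the rungs. When the latter is infinite and $m=0$, the ladder becomes a transverse-field Ising chain that is critical at $j=\Delta$. Thus $j>\Delta$ is the best condition that is independent of the rung anisotropy.

By Eq. (6), a ground state in the field $h$ has $\Pi=+1$, and every state with $\Pi=-1$ is higher by at least $\varepsilon$, whatever its magnetization. The dynamical structure factors $S^{zz}_\pi(q,\omega)$ and $S^{xx}_0(q,\omega)$ hence vanish for $\omega<\varepsilon$. We show in the Appendix that also

$$
|\langle S^z_{\pi,l}S^z_{\pi,l'}\rangle|,\ \ |\langle S^x_{0,l}S^x_{0,l'}\rangle|\ \le\ Ce^{-|l-l'|/\xi},\qquad\xi=1+\frac{2v_{\rm LR}}{J_\perp-\Delta J_\parallel}.\tag{12}
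$$

The constant $C$ and the Lieb-Robinson velocity $v_{\rm LR}$ do not depend on $L$, $h$ or $J_\perp$. These results cover the $XY$ ladder at every $j$ and the Heisenberg ladder at every $j>1$.

### C. Incommensurate wavenumber

We next close the ladder into a ring, with $L\ge4$ and $m$ both even. The number of polarized rungs is then even.

Consider the bond $(L,1)$ in the basis (3). A process in the first three lines of Eq. (2) now shifts $p_l$ by one for every $t_0$ rung not involved in it. Its matrix element becomes $-\Pi J_\parallel/2$, while the last line still gives $-\Delta J_\parallel/2$.

All off-diagonal elements in the even sector are thus nonpositive. In the odd sector the same is true of the Hamiltonian ${\cal H}_\pi$, in which the $XY$ couplings on this bond are reversed. Let $E_-^\pi$ be its lowest odd level. Replacing the components of a state by their absolute values gives

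$$
E_-^\pi\le E_- .\tag{13}
$$

Equation (6) holds on the ring as well. To see this, extend Eq. (4) and the moves cyclically, with $c_{n+1}=c_1$. A neutral rung that crosses the bond $(L,1)$ now induces a cyclic relabeling of the modes, which preserves admissibility. On odd states no fermion signs arise, so the resulting operator equals ${\cal H}_\pi$. On even states it differs from $\cal H$ only in the signs of off-diagonal elements, so its lowest level is at least $E_+$. The proof of Sec. II B then gives $E_-\ge E_-^\pi\ge E_++\varepsilon$.

The rest of this subsection holds for arbitrary $j>0$. Let $\cal T$ translate the ladder by one rung. Under $\cal T$, the second factor in Eq. (3) changes by $\Pi$. The third changes by $\Pi$ if rung $L$ is polarized and is unchanged otherwise.

In the even sector $\cal T$ therefore permutes the signed basis, and a lowest state can be chosen with wavenumber zero. In the odd sector the permutation is implemented by $-{\cal T}(-1)^{M_L}$, which commutes with ${\cal H}_\pi$. Summing a nonnegative lowest odd state of ${\cal H}_\pi$ over its orbit gives a real lowest state $\Phi$ with

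$$
{\cal T}(-1)^{M_L}\Phi=-\Phi .\tag{14}
$$

We now apply half of the twist used in Ref. [16],

$$
U=\exp\Bigl(\frac{i\pi}{L}\sum_l lM_l\Bigr),\qquad {\cal T}U=e^{-i\pi M}\,U\,{\cal T}(-1)^{M_L}.
$$

The odd state $U\Phi$ has the translation eigenvalue $e^{i\pi(1-M)}$. The operator $U^\dagger{\cal H}U$ is ${\cal H}_\pi$ with phases $e^{\pm i\pi/L}$ on the $XY$ terms of the legs. The part proportional to $\sin(\pi/L)$ has zero expectation value in the real state $\Phi$, and the $XY$ terms have total norm at most $LJ_\parallel$.

Let $E_-(q)$ be the lowest odd level with wavenumber $q$. Equation (13) and complex conjugation give

$$
0\le E_-\bigl(q=\pm\pi(1-M)\bigr)-\min_qE_-(q)\le\frac{\pi^2J_\parallel}{2L}.\tag{15}
$$

This proves, for all couplings, the position of the minimum predicted in Ref. [3] and checked at $j=0.5$ in Ref. [5]. The minimum is not unique, since full twists shift $q$ by multiples of $2\pi M$ at a cost $O(1/L)$.

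## III. TL-LIQUID PARAMETER

In this section we set $J_\parallel=1$, take $0\le\Delta\le1$, and assume that the even sector is a TL liquid. As in Ref. [5], $K=1$ for the $XY$ chain, and $\langle S^x_{\pi,l}S^x_{\pi,l'}\rangle$ decays with the exponent $1/2K$.

### A. Near saturation

Near $M=1$ the down spins form a dilute gas of density $n=1-M$. Suppose that the two-body wave function at threshold behaves as $|r|-a$ at large separation. Then [9]

$$
K=1-2a\,(1-M)+O\bigl((1-M)^2\bigr).\tag{16}
$$

Indeed, the gas acts as hard rods of length $a$. Its energy density is $e=(\pi^2/6)n^3(1+2an)$ and its stiffness is $n$, so $K=\pi\sqrt{n/e''}$ gives Eq. (16). At saturation $a$ follows from a two-magnon problem, as for frustrated chains [17], and for the ladder this problem has an elementary solution.

After rotating one sublattice, the down spins are hard-core bosons. Their hoppings are $-1/2$ along the legs and $-j/2$ along the rungs, and their repulsions are $\Delta$ and $\Delta j$. Take two bosons with zero total momentum in a state symmetric between the legs. Let $f(r)$ and $g(r)$ be the amplitudes for the same leg and for opposite legs. At the threshold energy $E=-2-j$, and for $r\ge1$,

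$$
\begin{aligned}
Ef(r)&=-f(r+1)-f(r-1)-jg(r)+\Delta\,\delta_{r,1}f(1),\\
Eg(r)&=-g(r+1)-g(r-1)-jf(r),
\end{aligned}\tag{17}
$$

together with $f(0)=0$ and $Eg(0)=-2g(1)+\Delta jg(0)$. The solution without exponential growth is

$$
f(r)=r-a-\beta\lambda^r\ \ (r\ge1),\qquad g(r)=r-a+\beta\lambda^r\ \ (r\ge0).
$$

Here $\lambda+\lambda^{-1}=2+2j$, that is,

$$
\lambda=\frac{1-y}{1+y},\qquad y=\sqrt{\frac{j}{j+2}} .
$$

The equations for $f(1)$ and $g(0)$ become

$$
a+\beta=\Delta(1-a-\beta\lambda),\qquad 2(1-a+\beta\lambda)=(2+j+\Delta j)(\beta-a).
$$

Eliminating $\beta$, we find

$$
a=\frac1{1+\Delta}\left\{\Delta-\frac{[1+\Delta+(1-\Delta)y]\,[1-(1-\Delta)y^2]}{2y\,[1+(1+\Delta)y]}\right\}.\tag{18}
$$

The slope of $K$ at saturation is $2a$. In the two cases of main interest,

$$
\left.\frac{dK}{dM}\right|_{M=1}=
\begin{cases}
1-\dfrac1{y(1+2y)}&(\Delta=1),\\[3mm]
-\dfrac{2}{\sqrt{j(j+2)}}&(\Delta=0).
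\end{cases}\tag{19}
$$

The fraction inside the braces of Eq. (18) is a product of three positive nonincreasing functions of $y$, the first of which, $(1+\Delta)/y+1-\Delta$, is strictly decreasing. Hence $a$ increases strictly with $j$, from $-\infty$ to $\Delta/(2+\Delta)$. The upper value is that of the $XXZ$ chain with anisotropy $\Delta/2$.

Three numerical findings of Ref. [5] thus follow near saturation. The parameter $K$ decreases with $j$, it exceeds 1 in the $XY$ ladder, and for $\Delta>0$ it passes through 1 at a single coupling $j_c$. For the Heisenberg ladder this happens at $y=1/2$, or

$$
j_c=\frac23 .\tag{20}
$$

The strong-leg compound DIMPY has $j\approx0.58$ [18], so it should remain an attractive liquid ($K>1$) on approaching saturation.

### B. Half saturation

For large $j$ the states $s$ and $t_+$ form a spin $\widetilde{\mathbf S}_l$ [4]. By Eq. (2), only a pair of singlets can leave this subspace. It goes to $t_0t_0$ at a cost $2j$, or to $t_\pm t_\mp$ at a cost $(1+\Delta)j$. In the latter case the $t_-$ can recombine with a $t_+$ on either side. Up to a uniform field and a constant, second-order perturbation theory gives

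$$
\widetilde{\cal H}=\sum_l(\widetilde{\mathbf S}_l,\widetilde{\mathbf S}_{l+1})_{\Delta/2}-\frac1j\sum_l\Bigl[b_1\,n^s_ln^s_{l+1}+b_2\,n^s_l\bigl(\widetilde S^+_{l-1}\widetilde S^-_{l+1}+{\rm H.c.}\bigr)\Bigr],\tag{21}
$$

where

$$
n^s_l=\tfrac12-\widetilde S^z_l,\qquad b_1=\frac{\Delta^2}8+\frac1{2(1+\Delta)},\qquad b_2=\frac1{4(1+\Delta)}.
$$

Put $\cos\gamma=\Delta/2$, and consider the unperturbed chain at a small temperature $T$ and an effective field $\tilde h$ of the same order. Its free energy contains the terms $-\pi T^2/6v-K\tilde h^2/2\pi v$. The first-order change of $K$ at $M=1/2$ is therefore fixed by the terms quadratic in $T$ and $\tilde h$ in the average of the perturbation. We denote such terms by $\delta$.

Operators odd under spin reversal have no such terms. The bracket in Eq. (21) can then be replaced by

$$
b_1\widetilde S^z_l\widetilde S^z_{l+1}+2b_2\widetilde S^x_{l-1}\widetilde S^x_{l+1}.
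$$

These averages are known exactly at any $T$ and $\tilde h$ [19]. In terms of Pauli matrices, and with $\eta=i\gamma$,

$$
\begin{aligned}
\langle\sigma^z_1\sigma^z_2\rangle&=\coth\eta\;\omega+\frac{\omega'_x}{\eta},\qquad
\langle\sigma^x_1\sigma^x_2\rangle=-\frac{\omega}{2\sinh\eta}-\frac{\cosh\eta}{2\eta}\,\omega'_x,\\
\langle\sigma^x_1\sigma^x_3\rangle&=-\frac{\omega}{\sinh2\eta}-\frac{\cosh2\eta\tanh\eta}{8}(\omega_{xx}-2\omega_{xy})-\frac{\cosh2\eta}{2\eta}\,\omega'_x+\frac{\sinh^2\eta}{8\eta}\,\omega'_{xxy}.
\end{aligned}\tag{22}
$$

The function $\omega(\mu_1,\mu_2;\alpha)=\omega(\mu_2,\mu_1;-\alpha)$ is defined in Ref. [19], and $\omega'=\partial_\alpha[e^{\alpha(\mu_2-\mu_1)}\omega]$. The subscripts $x$ and $y$ denote derivatives with respect to $\mu_1$ and $\mu_2$, and everything is evaluated at $\mu_1=\mu_2=\alpha=0$. The first line shows that the exchange energy is proportional to $\omega$.

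We need only the dependence of $\delta\omega$ on $\mu_1$ and $\mu_2$, whose structure is familiar from the conformal limit of this function [20]. Apart from a term independent of the state, $\omega$ is a matrix element of the resolvent of a linear integral equation between two sources. At $T=\tilde h=0$ the dressed sources depend on $\mu_i$ through $1/\sinh\kappa(\nu-\mu_i)$, where $\nu$ is the rapidity and $\kappa=\pi/\gamma$.

The thermal weight differs from that of the ground state only for $|\nu|\gtrsim\kappa^{-1}\ln(1/T)$, where the sources reduce to exponentials. The resolvent identity therefore gives

$$
\delta\omega(\mu_1,\mu_2;\alpha)=\sum_{\sigma,\sigma'=\pm}C_{\sigma\sigma'}(\alpha)\,e^{\kappa(\sigma\mu_1+\sigma'\mu_2)},\qquad C_{\sigma\sigma'}(\alpha)=C_{\sigma'\sigma}(-\alpha).\tag{23}
$$

The coefficient $C_{+-}$ requires the dressed kernel to connect the two Fermi points. At $\alpha=0$ this kernel decays exponentially, so $C_{+-}(0)$ vanishes at order $T^2$. At $\alpha=0$ we are left with

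$$
\delta\omega=C_{++}e^{\kappa(\mu_1+\mu_2)}+C_{--}e^{-\kappa(\mu_1+\mu_2)},\qquad
\delta\omega'=(\mu_2-\mu_1)\,\delta\omega+C'\sinh\kappa(\mu_1-\mu_2).
$$

In Eq. (22), $C_{++}$ and $C_{--}$ enter only through their sum, which is proportional to the change of the exchange energy. Such a perturbation rescales the Hamiltonian and does not affect $K$. For the term in $C'$ we have $\omega'_{xxy}=-\kappa^2\omega'_x$. As far as $K$ is concerned, therefore,

$$
\widetilde S^x_{l-1}\widetilde S^x_{l+1}\ \simeq\ \rho\,\widetilde S^z_l\widetilde S^z_{l+1},\qquad\rho=\frac{\pi^2\sin^2\gamma}{8\gamma^2}-\frac{\cos2\gamma}{2}.\tag{24}
$$

The perturbation thus shifts the anisotropy by $-(b_1+2\rho b_2)/j$. With $K=\pi/[2(\pi-\gamma)]$ for the chain, we obtain to first order in $1/j$

$$
K\bigl(M=\tfrac12\bigr)=\frac{\pi}{2(\pi-\gamma)}+\frac{\pi\,(b_1+2\rho b_2)}{2(\pi-\gamma)^2\sin\gamma}\,\frac1j .\tag{25}
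$$

For the Heisenberg ladder, $\gamma=\pi/3$, $b_1=3/8$, $b_2=1/8$ and $\rho=35/32$, so that

$$
K\bigl(M=\tfrac12\bigr)=\frac34+\frac{249\sqrt3}{512\pi}\,\frac1j\simeq0.75+\frac{0.268}{j}.\tag{26}
$$

Two checks are available. For $\Delta=0$, Eq. (25) gives $K=1+2/(\pi j)$, which also follows from treating Eq. (21) as weakly interacting fermions. For two singlets with zero total momentum, Eq. (21) shifts the anisotropy by $-(b_1+2b_2)/j$. At $\Delta=1$ this gives $a=1/3-5/(18j)$, in agreement with the expansion of Eq. (18).

## IV. CONCLUSIONS

We have examined the two ingredients of the TL-liquid picture of the two-leg ladder in a field. The antisymmetric sector was shown rigorously to have a gap of at least $J_\perp-\Delta J_\parallel$ at every magnetization, with exponentially decaying correlations. For $j>\Delta$, no transition that closes this gap can separate the ladder from its strong-coupling limit. The minimum of the antisymmetric spectrum was located at $\pi(1-M)$ for every $j$.

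Within the TL-liquid description, we obtained the slope of $K$ at saturation for all couplings, the threshold $j_c=2/3$ of the Heisenberg ladder, and the first correction to the $XXZ$ mapping at half saturation.

We have not proved the gap for $j\le\Delta$, where the argument must use the value of the rung anisotropy. A proof that the even sector is a TL liquid, and a formula for $K$ at general $M$ and $j$, also remain open.

## APPENDIX: DERIVATION OF EQS. (8) AND (12)

We first derive Eq. (8). From $c_k|Z\rangle=\sum_iZ_{ki}c_i^\dagger|Z\rangle$ we have, in matrix notation,

$$
c^\dagger Bc\,|Z\rangle=\tfrac12c^\dagger(BZ+ZB)c^\dagger|Z\rangle,\qquad
\tfrac12\sum_{i,k}P_{ik}c_kc_i|Z\rangle=\tfrac12\bigl[{\rm tr}\,P^TZ+c^\dagger ZPZ\,c^\dagger\bigr]|Z\rangle .
$$

Comparing $-{\cal H}_g\,w|Z\rangle$ with $(\dot w+\frac12w\,c^\dagger\dot Zc^\dagger)|Z\rangle$ gives the equations for $Z$ and $w$. The equation for $u$ follows from

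$$
[-{\cal H}_g,\,u\cdot c^\dagger]\,|Z\rangle=\Bigl[-(Bu)\cdot c^\dagger+\sum_{i,k}u_iP_{ik}c_k\Bigr]|Z\rangle=\bigl[(-B+ZP)u\bigr]\cdot c^\dagger|Z\rangle .
$$

For Eq. (12) we adapt the argument of Ref. [21], which needs a gap only in the sector that the operators reach. Let $O$ and $O'$ be Hermitian operators that change $\Pi$, have norm at most 1, and act on rungs a distance $r\ge1$ apart. In the ground state,

$$
\langle[O,O'(t)]\rangle=\int e^{i\omega t}\,(d\mu_+-d\mu_-).
$$

The measures $\mu_\pm$ are supported on $\pm\omega\ge\varepsilon$ and have total variation at most 1. The total weight of $\mu_+$ is $\langle OO'\rangle$.

The function

$$
F(\omega)=\frac12+\frac1{2\pi}\int dt\,\frac{\sin\omega t}{t}\,e^{-t^2/2\tau^2}
$$

differs from the unit step by at most $\frac12e^{-\varepsilon^2\tau^2/2}$ for $|\omega|\ge\varepsilon$. Integrating it against $\mu_+-\mu_-$ and using $[O,O']=0$, we find

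$$
|\langle OO'\rangle|\le e^{-\varepsilon^2\tau^2/2}+\frac1{2\pi}\int\frac{dt}{|t|}\,e^{-t^2/2\tau^2}\,\|[O,O'(t)]\| .
$$

The Lieb-Robinson bound states that $\|[O,O'(t)]\|\le C_0e^{-r}(e^{v_{\rm LR}|t|}-1)$, with constants that do not depend on single-rung terms of the Hamiltonian [22]. Choose

$$
t_0=\frac{r}{v_{\rm LR}+\varepsilon/2},\qquad \tau^2=\frac{t_0}{\varepsilon}.
$$

We use the Lieb-Robinson bound for $|t|<t_0$ and the trivial bound 2 for $|t|>t_0$. When $\varepsilon t_0\ge1$, each contribution is at most a constant times $e^{-\varepsilon t_0/2}=e^{-r/\xi}$. When $\varepsilon t_0<1$, Eq. (12) is trivial.
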